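\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\Cal{\mathcal}
\def\Ree{\operatorname{Re}}
\def\Imm{\operatorname{Im}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Non-extensivity of inertial manifolds]{Non-extensivity and the optimal dimension of inertial manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The dimension of the attractor of a dissipative equation in a large domain is typically proportional to the volume, and the same has been conjectured for inertial manifolds. We show that this is false for normally hyperbolic manifolds containing the global attractor. For scalar fourth order equations of Kuramoto--Sivashinsky type on a circle of length $L$ we find the true order. Every such equation with a globally Lipschitz nonlinearity has an inertial manifold of dimension $O(L(\log L)^{1/3})$, and some autonomous equations of this class have none of smaller order. For the classical complex Ginzburg--Landau equation in one, two and three space dimensions, the dimension is at least of order $L^{5/4}$, $L^{20/7}$ and $L^5$ respectively.
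\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s0}

The long-time behaviour of a dissipative PDE is expected to be described by finitely many order parameters. When such a description exists, the first question is how many parameters it needs. Physical intuition suggests a fixed number per unit volume, so that their total number is an \emph{extensive} quantity.

This intuition is correct for the dimension of the global attractor $\Cal A$ of many equations, where it follows from the contraction of volumes, see \cite{Tem}. A bound for this dimension, however, gives only a H\"older parametrization of $\Cal A$. For a Lipschitz inertial form one wants a \emph{Lipschitz Man\'e projector}, that is, a finite rank projector whose restriction to $\Cal A$ has a Lipschitz inverse, and such projectors need not exist \cite{EKZ,Z}.

The most complete reduction is given by an \emph{inertial manifold} (IM) \cite{FST}. Following \cite{K}, we include normal hyperbolicity in this notion. Thus an IM is a finite-dimensional, strictly invariant $C^1$ submanifold $\Cal M$ of the phase space such that:
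\begin{itemize}
\item it contains all bounded complete trajectories, and every trajectory converges exponentially to a trajectory on $\Cal M$;
\item the tangent spaces $E_u=T_u\Cal M$ have complements $F_u$ with uniformly bounded projectors, the equation of variations maps $E$ onto $E$ and $F$ into $F$, and its solutions $e(t)\in E$, $f(t)\in F$ satisfy, for some $C,\mu>0$,
\begin{equation}\label{0.dom}
\|f(t)\|\,\|e(s)\|\le Ce^{-\mu(t-s)}\|f(s)\|\,\|e(t)\|,\qquad t\ge s.
\end{equation}
\end{itemize}
This is the weak, pointwise form of normal hyperbolicity, also called domination.

IMs are usually built from the spectral gap condition. Gaps shrink when the size $L$ of the domain grows, so the resulting dimension is far from extensive. It is of order $L^2$ for the 1D complex Ginzburg--Landau (cGL) equation \cite{DGHN}, and the classical bound for the Kuramoto--Sivashinsky (KS) equation is $L^{2.46}$ \cite{Rob,JRT}. There are also methods which do without gaps: spatial averaging \cite{MPS}, changes of the dependent variable \cite{KZ}, and the zero number for scalar second order equations \cite{Kuk}. Kostianko \cite{K} combined spatial and temporal averaging to obtain Lipschitz Man\'e projectors for the 3D cGL equation with non-zero dispersion, and the corresponding IM was constructed in \cite{KSZ}. These works establish existence and do not address the growth of the dimension with $L$.

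Numerical experiments suggest that this growth is extensive. The authors of \cite{YTG,TYG} found a splitting with property \eqref{0.dom} along trajectories of the KS and cGL equations, of rank about $0.43L$ in the KS case. They conjectured that its finite-dimensional part describes the IM at every point of the global attractor.

The aim of this paper is to show that IMs are not extensive, and to find their exact size in a natural class of equations. We consider
\begin{equation}\label{0.eq}
\Dt u+\partial_x^4u+b\,\partial_x^2u=f(x,u,\partial_xu),\qquad x\in\T_L:=\R/L\mathbb Z,
\end{equation}
in the real space $H=L^2(\T_L)$, where $b\in\R$, $f=f(x,u,p)\in C^1$ and
\begin{equation}\label{0.f}
|f'_u|\le K_0,\qquad |f'_p|\le K_1,\qquad f+\alpha u\ \text{ is bounded for some }\alpha\ge0.
\end{equation}
After a pointwise cut-off, this class contains the Swift--Hohenberg equation and the KS equation in potential form. For fixed $b,K_0,K_1$ the volume contraction method bounds the dimension of the attractor by $CL$, while the gap condition gives an IM of dimension $CL^{3/2}$. Let $P_n$ be the orthoprojector onto the Fourier modes $e^{2\pi ijx/L}$, $|j|\le n$.

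\begin{theorem}\label{Th0.main}
{\rm 1.} There is an absolute constant $\eb_0>0$ with the following property. If $n\ge1$ and $k:=(2n+1)\pi/L$ satisfies
\begin{equation}\label{0.cond}
\frac{|b|}{k^2}+\Big(\frac{K_0}{k^4}+\frac{K_1}{k^3}\Big)\log(kL)\le\eb_0,
\end{equation}
then equation \eqref{0.eq} has an IM which is a globally Lipschitz graph over $P_nH$. In particular, for fixed $b,K_0,K_1$ and $L\ge2$, there is an IM of dimension at most $CL(\log L)^{1/3}$, and at most $CL(\log L)^{1/4}$ if $K_1=0$.

{\rm 2.} There is $c>0$ such that, for every large $L$, some smooth dissipative equation \eqref{0.eq} with $b=0$ and $K_0=K_1=1$ has no IM of dimension less than $cL(\log L)^{1/3}$. Nor does it have a spectral Lipschitz Man\'e projector $P_n$ of rank less than this number.
\end{theorem}

So the optimal dimension in the class \eqref{0.eq} has exact order $L(\log L)^{1/3}$. For the equation studied in \cite{K,KSZ}, extensivity fails by a power of $L$, and no special nonlinearity is needed.

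\begin{theorem}\label{Th0.cgl}
Let $\omega,\beta,\gamma\in\R$ and $L\ge16\pi$. Every IM of the equation
\begin{equation}\label{0.cgl}
\Dt\Psi=(1+i\omega)\Delta\Psi+(1+i\beta)\Psi-(1+i\gamma)|\Psi|^2\Psi,\qquad x\in\T_L^d,
\end{equation}
has dimension at least $cL^{5/4}$ if $d=1$, $cL^{20/7}$ if $d=2$ and $cL^5$ if $d=3$, where $c=c(\omega,\gamma)>0$.
\end{theorem}

The upper bound rests on the following observation. Near the wavenumber $k$, a \emph{real} solution of the equation of variations is the real part of a solution of a Cauchy--Riemann type equation in $(t,x)$. We adapt to this equation the similarity principle of Carleman, Bers and Vekua \cite{Vek}, which was applied to real elliptic equations with bounded coefficients in \cite{KSW}. It gives a cone condition that does not depend on the size of the gap. The logarithm appears because the local wavenumber can drift a little on each dyadic scale. The lower bound uses exactly this drift: we slow the wave down near one point and insert an extra wavelength there. This construction is in the spirit of the mode-to-mode transfers of \cite{Mesh,EKZ}. Theorem \ref{Th0.cgl} compares spectra at different invariant states, as in \cite{MPSS,Rom}, and uses the translation symmetry in addition.

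Several questions remain open. The nonlinearity in part 2 of Theorem \ref{Th0.main} depends on $x$ and $L$, and we do not decide whether a logarithm is necessary for the KS or Swift--Hohenberg equations themselves. We do not claim that the exponents in Theorem \ref{Th0.cgl} are sharp. Our lower bounds concern the whole global attractor, so they do not contradict computations along typical trajectories. They also say nothing about invariant manifolds that violate \eqref{0.dom} and are not graphs over the lowest Fourier modes.

Part 1 of Theorem \ref{Th0.main} is proved in Sections \ref{s1} and \ref{s2}, part 2 in Section \ref{s3}, and Theorem \ref{Th0.cgl} in Section \ref{s4}.

\section{Key estimates for the equation of variations}\label{s1}

In this section we assume \eqref{0.cond} and write
$$
A=\partial_x^4+b\,\partial_x^2,\qquad \theta=k^4-bk^2>0,\qquad P=P_n,\qquad Q=1-P.
$$
The operator $A-\theta$ is negative on $PH$ and positive on $QH$. Solutions are real-valued and belong locally in time to $C(H)\cap L^2(H^2)$.

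\begin{theorem}\label{Th1.main}
There are $C,\mu>0$, depending only on $n$ and $L$, with the following property. Let $V:\R\to H$ have finitely many jumps $J_i=V(t_i+0)-V(t_i-0)$ and solve $\Dt V+AV=F+R$ between them. Assume that $e^{\theta t}V\in L^2(\R;H)$ and that, for some bounded interval $I$,
\begin{equation}\label{1.ineq}
|F|\le 1_I(t)\,(K_0|V|+K_1|V_x|),\qquad \|R(t)\|\le\mu\|V(t)\|.
\end{equation}
Then there is a function $\Gamma(t)$, depending on $V$, such that
\begin{gather}
|\Gamma(t)-\Gamma(s)-\theta(t-s)|\le\tfrac14(1+\theta|t-s|),\label{1.Gamma}\\
e^{\Gamma(t)}\|V(t\pm0)\|\le C\sum_ie^{\Gamma(t_i)}\|J_i\|,\qquad t\in\R.\label{1.jump}
\end{gather}
\end{theorem}

\begin{proof}
Scaling $x$ by $k$ and $t$ by $k^4$, we may assume that
$$
k=1,\quad L=\ell:=(2n+1)\pi,\quad |b|\le\eb_0,\quad K_0,K_1\le\eb:=\eb_0/\log\ell.
$$
Points of $\Omega=\R\times\T_\ell$ are denoted by $p=(t,x)$. For $w=(r,y)$ we put
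$$
|w|=|r|+|y|,\quad d(w)=\max\{|w|,|w|^{1/4}\},\quad \delta_w\phi(p)=\phi(p+w)-\phi(p),
$$
and we write $r$ for $(r,0)$. In Steps 1--4 all constants are absolute, and we prove the following claim.

\smallskip
\emph{Let $v,F,G\in L^2(\Omega)$ be real, $(\Dt+A-\theta)v=F$ and $|F|\le\eb1_I(|v|+|v_x|)+G$. Then there is a bounded real function $\psi$ on $\Omega$ such that}
\begin{equation}\label{1.carl}
|\delta_w\psi|\le\tfrac18(1+|w|),\qquad \|e^{-\psi}v\|_{L^2(\Omega)}\le C\ell\,\|e^{-\psi}G\|_{L^2(\Omega)}.
\end{equation}

\smallskip
\emph{Step 1. Reduction to a first order equation.} The symbol of $\Dt+A-\theta$ factorizes:
$$
s+\xi^4-b\xi^2-\theta=(\xi^2-\sigma_+^2)(\xi^2+\sigma_-^2),\qquad
\sigma_\pm(s)=\Big(\sqrt{(1-b/2)^2-s}\pm b/2\Big)^{1/2}.
$$
In the sector $|\arg(\frac12-s)|\le\frac{3\pi}4$ the functions $\sigma_\pm$ are holomorphic, and
$$
\Ree\sigma_\pm\asymp(1+|s|)^{1/4},\qquad|\sigma_\pm^{(m)}|\le C_m(1+|s|)^{1/4-m}.
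$$
Put $\sigma=\sigma_+$. Then $\sigma(0)=1$, and taking imaginary parts in the two square roots gives
\begin{equation}\label{1.sigma}
|\Imm\sigma(i\tau)|\asymp|1-\sigma(i\tau)|\asymp\min\{|\tau|,|\tau|^{1/4}\},\qquad\tau\in\R.
\end{equation}
We invert the Laplace transforms of $\sigma'$ and of $e^{-\sigma_-|y|}/(2\sigma_+\sigma_-)$ along the boundary of the sector. This gives kernels supported in $r>0$ such that
\begin{gather*}
1-\sigma(s)=\int(e^{sr}-1)\nu(r)\,dr,\qquad
\frac1{\sigma_+(\xi^2+\sigma_-^2)}=\int e^{sr+i\xi y}\Cal E(r,y)\,dr\,dy,\\
|\nu(r)|\le Cr^{-5/4}e^{-r/4},\qquad
\int e^{c_0|y|}|\partial_r^m\Cal E(r,y)|\,dy\le Cr^{-m-1/4}e^{-r/4}\quad(m=0,1),
\end{gather*}
for some $c_0\in(0,\frac18]$. Consequently $\Cal K(r,y):=e^{iy}\Cal E(r,y)$ satisfies
\begin{equation}\label{1.ker}
\int e^{c_0|w|}|\Cal K|\,dw\le C,\qquad \int e^{c_0|w|}|\delta_r\Cal K|\,dw\le Cr^{3/4}\quad(0<r\le1).
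\end{equation}
We write $\Cal Kh(p)=\int h(p+w)\Cal K(w)\,dw$.

Let $D=-i\partial_x$ and $Z=v+\sigma(\Dt)^{-1}Dv$. By the equation for $v$, both $Z$ and $Z_x$ are in $L^2$. Since $v$ is real and $\sigma(\Dt)$ preserves real functions, $v=\Ree Z$. Hence
$$
|F|\le\eb1_I(|Z|+|Z_x|)+G
$$
\emph{pointwise}. This is the only place where reality is used. We can therefore write $F=\tilde a_0Z+a_1Z_x+G_1$ with measurable complex $|\tilde a_0|,|a_1|\le\eb1_I$ and $|G_1|\le G$.

By the factorization, $(D-\sigma)Z=\sigma_+^{-1}(D^2+\sigma_-^2)^{-1}F$. The function $z=e^{-ix}Z$ is anti-periodic, $z(t,x+\ell)=-z(t,x)$, and with $a_0=\tilde a_0+ia_1$ it solves
\begin{equation}\label{1.z}
\Cal Tz:=\Cal Dz-\Cal K(a_0z+a_1z_x)=\Cal K(e^{-ix}G_1),\qquad
\Cal Dz:=Dz+\int\delta_rz\,\nu(r)\,dr.
\end{equation}
The symbol of $\Cal D$ is $\eta+1-\sigma(i\tau)$. By \eqref{1.sigma} its modulus is comparable to $|\eta|+\min\{|\tau|,|\tau|^{1/4}\}$. For periodic or anti-periodic $Y$, Plancherel's theorem thus gives
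\begin{equation}\label{1.planch}
\|Y_x\|_{L^2}\le C\|\Cal DY\|_{L^2},\qquad\|\delta_wY\|_{L^2}\le Cd(w)\|\Cal DY\|_{L^2}.
\end{equation}
In the anti-periodic case $|\eta|\ge\pi/\ell$, so also $\|Y\|_{L^2}\le C\ell\|\Cal DY\|_{L^2}$.

\smallskip
\emph{Step 2. The inverse of $\Cal D$.} Let $1=\sum_{\lambda\ge\lambda_0}\Delta_\lambda$ be a dyadic Littlewood--Paley decomposition in the variable $t$ only. Here $\lambda_0$ is a small fixed multiple of $1/\ell$, the multiplier of $\Delta_{\lambda_0}$ is supported in $|\tau|\le2\lambda_0$, and the others are supported in $\lambda/2\le|\tau|\le2\lambda$. Put
$$
\|h\|_X=\sup_\lambda\langle\lambda\rangle^{1/8}\|\Delta_\lambda h\|_{L^\infty(\Omega)},\qquad\langle\lambda\rangle=\max\{1,\lambda\}.
$$
Note that $\sum_\lambda\|\Delta_\lambda h\|_{L^\infty}\le C\|h\|_X\log\ell$.

\begin{lemma}\label{Lem1.green}
For $h\in L^2(\Omega)\cap X$ there is a periodic solution $\phi=\Cal D^{-1}h$ of $\Cal D\phi=h$. It depends linearly on $h$, satisfies \eqref{1.planch}, and
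$$
|\phi_x|+\frac{|\delta_w\phi|}{\max\{|w|,|w|^{3/8}\}}\le C\|h\|_X\log\ell,\qquad\|\delta_r\phi\|_X\le Cd(r)\|h\|_X.
$$
If in addition $h\in L^1(\Omega)$, then $\phi$ is bounded.
\end{lemma}

\begin{proof}[Proof of the lemma]
Let $\varkappa=\sigma(i\tau)-1$. The periodic Green function of $D-\varkappa$ is
$$
g(\tau,x)=\frac{ie^{i\varkappa x}}{1-e^{i\varkappa\ell}}\quad(0<x<\ell),\qquad\partial_xg=i\varkappa g+i\delta_0.
$$
Let $\lambda>\lambda_0$ and $\rho=\min\{\lambda,\lambda^{1/4}\}$. For $|\tau|\asymp\lambda$ we have $|\Imm\varkappa|\asymp\rho\ge c/\ell$ and $|\partial_\tau^m\varkappa|\le C_m\rho\lambda^{-m}$. Therefore
$$
|\partial_\tau^mg|\le C_m\lambda^{-m}e^{-c\rho\operatorname{dist}(x,\ell\mathbb Z)}.
$$
Multiply $g$ by a smooth cut-off to $|\tau|\asymp\lambda$ and integrate by parts in $\tau$. The resulting kernel has $L^1(\Omega)$ norm at most $C/\rho$. Its $t$- and $x$-derivatives have total mass at most $C\lambda/\rho$ and $C$ respectively. So the solution $\phi_\lambda$ of $\Cal D\phi_\lambda=\Delta_\lambda h$ satisfies
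\begin{equation}\label{1.piece}
\rho\|\phi_\lambda\|_{L^\infty}+\rho\lambda^{-1}\|\Dt\phi_\lambda\|_{L^\infty}+\|\partial_x\phi_\lambda\|_{L^\infty}\le C\|\Delta_\lambda h\|_{L^\infty}.
\end{equation}

For $|\tau|\le4\lambda_0$ we have $|\varkappa\ell|\le1$. There the functions $\varkappa g$ and $\tau g$ are smooth in $\tau$, with $m$-th derivatives $O(\ell^{m-1})$. Thus $\nabla\phi_{\lambda_0}$ is the convolution of $\Delta_{\lambda_0}h$ with a measure of mass at most $C$, and we normalize $\phi_{\lambda_0}(0,0)=0$.

Put $\phi=\sum\phi_\lambda$. Each of the $O(\log\ell)$ pieces with $\lambda\le1$ has gradient at most $C\|h\|_X$. For $\lambda>1$, estimate \eqref{1.piece} gives
$$
|\partial_x\phi_\lambda|\le C\lambda^{-1/8}\|h\|_X,\qquad|\delta_r\phi_\lambda|\le C\lambda^{-3/8}\min\{1,\lambda r\}\|h\|_X.
$$
The stated bounds follow. Finally, if $h\in L^1$ then $\Dt\phi_{\lambda_0}\in L^1(\Omega)$, so $\phi_{\lambda_0}$, and hence $\phi$, is bounded.
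\end{proof}

The next lemma is a version of the usual paralinearization estimate \cite{BCD}. It is essential that only one factor $\log\ell$ appears in front.

\begin{lemma}\label{Lem1.prod}
Let $\Theta(F)=e^F-1-F$. Then
$$
\|\Theta(F)\|_X\le C\|F\|_X^2\log\ell\;e^{C\|F\|_X\log\ell}.
$$
\end{lemma}

\begin{proof}[Proof of the lemma]
Let $F_\mu=\Delta_\mu F$ and $m=\sum\|F_\mu\|_{L^\infty}\le C\|F\|_X\log\ell$. Fix $x$, $t_0$ and $\lambda$, and put $F_*=\sum_{\mu<\lambda}F_\mu(t_0)$. The operator $\Delta_\lambda$ kills constants if $\lambda>\lambda_0$, and $F_*=0$ if $\lambda=\lambda_0$. So Taylor's formula at $F_*$ gives
$$
|\Delta_\lambda\Theta(F)(t_0)|\le me^m|F_\lambda(t_0)|+Ce^m\int\frac{\lambda\,|F(t)-F_*|^2}{(1+\lambda|t-t_0|)^4}\,dt.
$$
The first term has the required size. In the second, Bernstein's inequality yields
$$
\sum_{\mu<\lambda}|F_\mu(t)-F_\mu(t_0)|\le C\|F\|_X\langle\lambda\rangle^{-1/8}\lambda|t-t_0|.
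$$
For any $t_1$, the products of $F_\mu$, $\mu\ge\lambda$, with $\sin(\lambda(t-t_1)/4)/(\lambda(t-t_1))$ have boundedly overlapping spectra. Hence the mean of $|\sum_{\mu\ge\lambda}F_\mu|^2$ over any interval of length $1/\lambda$ is at most
$$
C\sum_{\mu\ge\lambda}\|F_\mu\|_{L^\infty}^2\le C\|F\|_X^2\langle\lambda\rangle^{-1/4}\log\ell.
$$
These two bounds control the integral.
\end{proof}

\emph{Step 3. A solution without zeros.} We look for a periodic $\phi$ with $\Cal Te^\phi=0$. In terms of $h=\Cal D\phi$ this equation reads $h=\Cal R(\phi)-\Cal N(\phi)$, where
$$
\Cal R(\phi)(p)=\int(a_0+a_1\phi_x)(p+w)\,e^{\delta_w\phi(p)}\Cal K(w)\,dw,\qquad
\Cal N(\phi)=\int\Theta(\delta_r\phi)\,\nu(r)\,dr.
$$
Assume that $\|h\|_X\log\ell$ is smaller than a suitable absolute constant. By Lemma \ref{Lem1.green} and \eqref{1.ker}, $|\Cal R(\phi)|\le C\eb$ and $|\delta_r\Cal R(\phi)|\le C\eb r^{3/8}$ for $0<r\le1$. Hence $\|\Cal R(\phi)\|_X\le C_1\eb$. Moreover $\Cal R(\phi)\in L^1\cap L^2$, because $I$ is bounded. By Lemmas \ref{Lem1.green} and \ref{Lem1.prod},
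$$
\|\Cal N(\phi)\|_X\le C\|h\|_X^2\log\ell\int d(r)^2e^{r/8}|\nu(r)|\,dr\le C\|h\|_X^2\log\ell.
$$
Consider the closed subset $\Cal B=\{h\in L^2(\Omega):\|h\|_X\le2C_1\eb\}$ of $L^2(\Omega)$, and recall that $\eb\log\ell=\eb_0$. For $h,h'\in\Cal B$, Lemma \ref{Lem1.green} and \eqref{1.planch} give
$$
\|\Cal R(\phi)-\Cal R(\phi')\|_{L^2}+\|\Cal N(\phi)-\Cal N(\phi')\|_{L^2}\le C\eb_0\|h-h'\|_{L^2}.
$$
Thus, for small $\eb_0$, the map $h\mapsto\Cal R(\phi)-\Cal N(\phi)$ is a contraction of $\Cal B$ into itself. Its fixed point lies in $L^1$, since $\|\Cal N(\phi)\|_{L^1}\le C\|h\|_{L^2}^2$. We have found a bounded $\phi$ with
\begin{equation}\label{1.phi}
\Cal Te^\phi=0,\qquad|\phi_x|\le C\eb_0,\qquad|\delta_w\phi|\le C\eb_0\max\{|w|,|w|^{3/8}\}.
\end{equation}

\smallskip
\emph{Step 4. The weighted estimate.} Let first $z$ be any smooth anti-periodic function with compact support in $t$, and let $Y=e^{-\phi}z$. Since $\Cal Te^\phi=0$, the terms containing $Y$ without a difference or a derivative cancel:
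\begin{multline*}
e^{-\phi}\Cal Tz=\Cal DY+\int(e^{\delta_r\phi}-1)\,\delta_rY\,\nu(r)\,dr\\
-\int e^{\delta_w\phi}\big[(a_0+a_1\phi_x)(p+w)\,\delta_wY+(a_1Y_x)(p+w)\big]\Cal K(w)\,dw.
\end{multline*}
All integrals converge absolutely, because $\frac38>\frac14$. By \eqref{1.planch} and \eqref{1.phi}, the last two terms have $L^2$ norm at most $C\eb_0\|\Cal DY\|_{L^2}$. Therefore
$$
\|e^{-\phi}z\|_{L^2}\le C\ell\|\Cal DY\|_{L^2}\le2C\ell\|e^{-\phi}\Cal Tz\|_{L^2}.
$$
Since $\phi$ is bounded, the resulting inequality extends by density to all anti-periodic $z\in L^2$ with $\Cal Dz\in L^2$. We apply it to the solution of \eqref{1.z}, and use $|v|\le|z|$ together with \eqref{1.ker}. This proves \eqref{1.carl} with $\psi=\Ree\phi$.

\smallskip
\emph{Step 5. Jumps.} From now on constants may depend on $\ell$. Let $W=e^{\theta t}V$ and $J_i'=e^{\theta t_i}J_i$, and put
$$
W_i(t)=1_{(t_i,t_i+1)}(t)\,e^{-(t-t_i)(A-\theta)}J_i',\qquad v=W-\sum_i(1+t_i-t)W_i.
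$$
The function $v$ has no jumps, and $(\Dt+A-\theta)v=e^{\theta t}(F+R)+\sum W_i$. So the claim applies with
$$
G=e^{\theta t}|R|+\sum_i\big(2|W_i|+|\partial_xW_i|\big).
$$
Put $\psi_0(t)=\psi(t,0)$, so that $|\psi-\psi_0|\le C$. Since $\|W_i\|_{L^2(\R;H^1)}\le C\|J_i'\|$, we obtain
$$
\|e^{-\psi_0}W\|_{L^2(\Omega)}\le C\sum_ie^{-\psi_0(t_i)}\|J_i'\|+C\mu\|e^{-\psi_0}W\|_{L^2(\Omega)}.
$$
The last term is finite and is absorbed if $\mu$ is small. The energy estimate gives $\frac d{dt}\|W\|^2\le C\|W\|^2$ between the jumps, and hence
$$
\|W(t\pm0)\|\le C\|W\|_{L^2(t-1,t;H)}+C\sum_{t-1\le t_i\le t}\|J_i'\|.
$$
This proves \eqref{1.jump} with $\Gamma(t)=\theta t-\psi_0(t)$, and \eqref{1.Gamma} follows from \eqref{1.carl}.
\end{proof}

We now apply the theorem to the linear equation
\begin{equation}\label{1.lin}
\Dt v+Av=a_0(t,x)v+a_1(t,x)v_x,\qquad|a_0|\le K_0,\quad|a_1|\le K_1,
\end{equation}
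with real measurable coefficients. The constants below do not depend on these coefficients.

\begin{corollary}\label{Cor1.two}
Every solution of \eqref{1.lin} on $[t_0,t_1]$ satisfies
\begin{equation}\label{1.two}
\|v(t)\|\le Ce^{-\theta(t-t_0)/2}\|Qv(t_0)\|+Ce^{2\theta(t_1-t)}\|Pv(t_1)\|.
\end{equation}
\end{corollary}

\begin{proof}
Extend $v$ by $e^{-(t-t_0)A}Pv(t_0)$ for $t<t_0$ and by $e^{-(t-t_1)A}Qv(t_1)$ for $t>t_1$. The extension satisfies the assumptions of Theorem \ref{Th1.main}, and its jumps are $Qv(t_0)$ and $-Pv(t_1)$.
\end{proof}

A solution $e$ of \eqref{1.lin} is called \emph{slow} after a time $t_0$ with $Qe(t_0)=0$. A solution $f$ is called \emph{fast} before a time $t_3$ with $Pf(t_3)=0$.

\begin{corollary}\label{Cor1.dom}
If $e$ is slow and $f$ is fast on $[t_1,t_2]$, then on this interval
\begin{equation}\label{1.angle}
\|e(t)\|+\|f(t)\|\le C\|e(t)+f(t)\|,
\end{equation}
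and \eqref{0.dom} holds with constants depending only on $n$ and $L$.
\end{corollary}

\begin{proof}
Extend $e$ to the left of $t_0$ and $f$ to the right of $t_3$ by solutions of $\Dt v+Av=0$. To get \eqref{1.angle}, apply Theorem \ref{Th1.main} to the function equal to $e$ before time $t$ and to $-f$ after it.

For \eqref{0.dom}, we may assume that $e(t_1),f(t_1)\ne0$. Put $\tilde f(t)=\varsigma e^{\mu_1(t-t_1)}f(t)$ with $\varsigma,\mu_1>0$. Let $V=e$ for $t<t_1$, $V=e+\tilde f$ on $(t_1,t_2)$, and $V=\varsigma e^{\mu_1(t_2-t_1)}f$ for $t>t_2$. The extra term is $R=\mu_11_{(t_1,t_2)}\tilde f$. By \eqref{1.angle}, it satisfies \eqref{1.ineq} if $\mu_1$ is small, whatever $\varsigma$ is. The jumps of $V$ are $\tilde f(t_1)$ and $-e(t_2)$.

Put $e_i=e^{\Gamma(t_i)}\|e(t_i)\|$ and $f_i=e^{\Gamma(t_i)}\|\tilde f(t_i)\|$. Estimate \eqref{1.jump} at $t_1-0$ and $t_2+0$ gives
$$
e_1\le C(f_1+e_2),\qquad f_2\le C(f_1+e_2).
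$$
Take $\varsigma=\|e(t_1)\|/(2C\|f(t_1)\|)$, so that $e_1=2Cf_1$. The first inequality gives $f_1\le e_2$, and then the second gives $f_2\le2Ce_2$. This is \eqref{0.dom} for $s=t_1$, $t=t_2$, with rate $\mu_1$. The same argument applies to any subinterval.
\end{proof}

\section{The nonlinear case: construction of the inertial manifold}\label{s2}

Under assumption \eqref{0.f}, equation \eqref{0.eq} generates a continuous semigroup $S(t)$ in $H$. The difference of two solutions solves \eqref{1.lin}, where $a_0$ and $a_1$ are averages of $f'_u$ and $f'_p$ over the segment joining the solutions. Since $A\ge\theta$ on $QH$, multiplying the equation by $Qu$ gives
\begin{equation}\label{2.Q}
\|Qu(t)\|\le\max\{\|Qu(s)\|,R_0\},\qquad t\ge s,
\end{equation}
with $R_0$ independent of $u$. Given Corollary \ref{Cor1.two}, the first two steps below follow the usual scheme, see \cite{Z,Kuk}.

\begin{proof}[Proof of part 1 of Theorem \ref{Th0.main}]
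\emph{Step 1. The manifold.} For $T>0$, the map $p\mapsto PS(T)p$ on $PH$ is a bounded continuous perturbation of the linear isomorphism $e^{-T(A+\alpha)}$. By Brouwer's theorem it is onto. So, for every $p\in PH$, there is a solution $u_T$ on $[-T,0]$ with $Qu_T(-T)=0$ and $Pu_T(0)=p$. By \eqref{2.Q} and \eqref{1.two},
$$
\|u_{T'}(t)-u_T(t)\|\le CR_0e^{-\theta(t+T)/2},\qquad T'>T,\quad-T\le t\le0.
$$
Hence $u_T$ converges to a solution $u$ on $(-\infty,0]$ with $Pu(0)=p$ and $\|Qu\|\le R_0$.

Letting $t_0\to-\infty$ in \eqref{1.two}, we see that any two solutions on $(-\infty,0]$ with bounded $Q$-components satisfy
\begin{equation}\label{2.lip}
\|u_1(t)-u_2(t)\|\le Ce^{2\theta|t|}\|Pu_1(0)-Pu_2(0)\|,\qquad t\le0.
\end{equation}
Let $\Cal M$ be the set of values at $t=0$ of all such solutions. It is the graph of a bounded Lipschitz map $M:PH\to QH$. By its definition, $\Cal M$ is strictly invariant and contains all bounded complete trajectories.

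\emph{Step 2. Exponential tracking.} Let $u(t)$, $t\ge0$, be any solution. Let $\tilde u_T$ be the trajectory on $\Cal M$ with $P\tilde u_T(T)=Pu(T)$. By \eqref{1.two},
$$
\|u(t)-\tilde u_T(t)\|\le Ce^{-\theta t/2}(\|Qu(0)\|+R_0),\qquad0\le t\le T.
$$
The points $\tilde u_T(0)$ stay in a bounded, hence precompact, subset of $\Cal M$. Any limit point as $T\to\infty$ gives the required trajectory.

\emph{Step 3. Normal hyperbolicity.} Consider \eqref{1.lin} with coefficients $a=(a_0,a_1)$ defined for all times. Let $E^T(t)$ and $F^T(t)$ be the sets of values at time $t$ of solutions with $Qe(t-T)=0$ and with $Pf(t+T)=0$ respectively. By \eqref{1.two}, they are graphs of uniformly bounded linear maps $PH\to QH$ and $QH\to PH$. We claim that these maps converge in norm as $T\to\infty$, uniformly in $a$. Let $T'>T$.

If $e(t)\in E^{T'}(t)$ and $e_1(t)\in E^T(t)$ have the same $P$-component, then $f=e-e_1$ is fast on $[t-T,t]$. By \eqref{1.two},
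$$
\|f(t-T)\|\le C\|Qe(t-T)\|.
$$
Corollary \ref{Cor1.dom} now gives $\|f(t)\|\le Ce^{-\mu T}\|e(t)\|$.

If $f(t)\in F^{T'}(t)$ and $f_1(t)\in F^T(t)$ have the same $Q$-component, then $e=f-f_1$ is slow on $[t,t+T]$. By \eqref{1.two}, $\|e(t+T)\|\le C\|Pf(t+T)\|$, and Corollary \ref{Cor1.dom} gives $\|e(t)\|\le Ce^{-\mu T}\|f(t)\|$. The claim is proved.

The limit spaces $E_a(t)$ and $F_a(t)$ are invariant and inherit \eqref{1.angle} and \eqref{0.dom}. They are complementary, since $\dim E_a=\operatorname{codim}F_a$. The evolution is injective on $E_a$ by \eqref{1.two}.

\emph{Step 4. Smoothness.} Write $E_a(0)$ as the graph of $\Lambda_a:PH\to QH$. For finite $T$, the space $E^T(0)$ depends continuously on $a$ with respect to convergence in measure on bounded sets. Since the convergence in Step 3 is uniform, so does $\Lambda_a$.

Let $u,u'$ be trajectories on $\Cal M$ over $p,p'\in PH$, and let $a$ be the coefficients of the equation for $v=u-u'$. Compare $v$ with the solution satisfying $Qe(-T)=0$ and $Pe(0)=Pv(0)$. As $Qv$ is bounded, \eqref{1.two} shows in the limit $T\to\infty$ that $v(0)\in E_a(0)$. In other words,
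$$
M(p)-M(p')=\Lambda_a(p-p').
$$
As $p'\to p$, estimate \eqref{2.lip} and the energy estimate show that $a$ converges in measure on bounded sets to $(f'_u,f'_p)$ evaluated on $u$. Hence $M\in C^1$, and its tangent spaces are the spaces $E$ of Step 3 for the equation of variations.

It remains to note that, for fixed $b,K_0,K_1$, condition \eqref{0.cond} holds when $k\ge C(\log L)^{1/3}$, and when $k\ge C(\log L)^{1/4}$ if $K_1=0$. The dimension of $\Cal M$ is $kL/\pi$.
\end{proof}

\begin{corollary}\label{Cor2.sh}
Let $a>0$ and $L\ge2$. The Swift--Hohenberg equation
$$
\Dt u+(1+\partial_x^2)^2u=au-u^3,\qquad x\in\T_L,
$$
with the nonlinearity cut off outside an absorbing ball in $L^\infty$, has an IM of dimension at most $C(a)L(\log L)^{1/4}$.
\end{corollary}

\begin{proof}
It suffices to bound $U=\sup_{u\in\Cal A}\|u\|_{L^\infty}$ independently of $L$. Extend $u$ periodically and multiply the equation by $\varphi u$, where $\varphi=1/\cosh(x-x_0)$. This gives
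$$
\frac d{dt}\int_\R\varphi u^2+2\int_\R\varphi u^4\le C\int_\R\varphi u^2,
$$
so $\int\varphi u^2\le C$ on $\Cal A$ for all $x_0$. Duhamel's formula over a time $\tau\le1$ then yields $U\le C\tau^{-1/8}+C\tau(U+U^3)$. Taking $\tau=c/(1+U^2)$, we get $U\le C$.
\end{proof}

\section{The logarithm cannot be removed}\label{s3}

The main point is to construct a solution of a linear equation that moves from one Fourier mode to the next. Put $q_n=2\pi n/L$.

\begin{theorem}\label{Th3.lin}
There are absolute constants $B,c_1>0$ with the following property. Let $L$ be large, and let $k=(2n+1)\pi/L$ satisfy $1\le k^3\le c_1\log L$. Then there are smooth real functions $a$ and $v$ on $\R\times\T_L$ such that
\begin{equation}\label{3.lin}
\Dt v+\partial_x^4v=a\,v_x,\qquad|a|\le B.
\end{equation}
Moreover, $a=0$ outside $-L\le t\le2L$, and $v$ is a non-zero multiple of $e^{-q_n^4t}\sin q_nx$ for $t\le-L$ and of $e^{-q_{n+1}^4t}\sin q_{n+1}x$ for $t\ge2L$.
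\end{theorem}

\begin{proof}
We first build an approximate solution and then correct it. We use a small constant $\eta$ and a large constant $R_0$, which are fixed in Step 2, and we take $c_1=\eta/2$.

\smallskip
\emph{Step 1. A slowed wave with a dislocation.} For $|x|\le L/2$ let
$$
\varrho=\big(x^2+t^2\log^2(e+t^2)\big)^{1/2}.
$$
For $\varrho\ge e$, $i\le2$ and $i+j\ge1$, direct computation gives
\begin{equation}\label{3.rho}
|t|\log\varrho\le C\varrho,\qquad|\Dt^i\partial_x^j\log\varrho|\le C_j\varrho^{-i-j}\log^i\varrho.
\end{equation}
Take the continuous function which equals $1$ up to the point $1+\log R_0$, then grows with slope $\eta$ until it reaches $k^3$, and is constant afterwards. Let $\psi$ be its mollification at scale one, and define the local wavenumber
$$
\kappa(t,x)=\psi(\log\varrho)^{1/3}.
$$
Then $\kappa=1$ for $\varrho\le R_0$. Since $k^3\le\frac\eta2\log L$, we have $\kappa=k$ for $\varrho\ge L/8$. Also $\kappa^3\le2\log\varrho$ for $\varrho\ge R_0$, and $\log\varrho\le C(\eta,R_0)\kappa^3$ on the support of $\nabla\kappa$.

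Next fix a smooth function $\zeta_0(s,y)$ with $\zeta_0(s,y+1)=-\zeta_0(s,y)$, vanishing only on $\{0\}\times\mathbb Z$, such that
$$
\zeta_0=-s-iy\ \ (|s|,|y|\le\tfrac14),\qquad\zeta_0=e^{-i\pi y}\ \ (s\le-1),\qquad\zeta_0=-e^{i\pi y}\ \ (s\ge1).
$$
It is obtained from $\pi^{-1}\sinh\pi(-s-iy)$ by cutting off the logarithms of the ratios. Choose a smooth real function $m(t)$ with $m=0$ for $|t-1|\le L/4$,
$$
m'=k^4-q_n^4\ \ (t\le-L),\qquad m'=k^4-q_{n+1}^4\ \ (t\ge2L),
$$
and $|m'|+|m''|\le Ck^3/L$. Put
$$
\zeta=Le^{m(t)}\zeta_0\Big(\frac{t-1}L,\frac xL\Big),\qquad v=\Imm\big(e^{i\kappa x-\kappa^4t}\zeta\big).
$$
Both $e^{ikx}$ and $\zeta$ are anti-periodic, so $v$ extends to a smooth $L$-periodic function. It has the required form for $t\le-L$ and $t\ge2L$. We denote its residual by $r=\Dt v+\partial_x^4v$.

\smallskip
\emph{Step 2. The region $\varrho\ge R_0$.} Here $v=\Imm e^\Phi$, where locally $\Phi=i\kappa x-\kappa^4t+\log\zeta$. By \eqref{3.rho},
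$$
|ix-4\kappa^3t|\le C\varrho,\qquad|\kappa_x|\le C\eta\kappa^{-2}\varrho^{-1},\qquad|\kappa_t|\le C(\eta,R_0)\kappa\varrho^{-1},
$$
and $|1-t-ix|\ge c\varrho/\log\varrho$. With $\epsilon=\varrho^{-1/2}+k^3/L$ we therefore have
\begin{gather*}
|\Phi_x-i\kappa|\le C(\eta\kappa^{-2}+\epsilon),\qquad|\Phi_t+\kappa^4|\le C(\eta,R_0)\kappa,\\
|\Dt^i\partial_x^j\Phi|\le C_j\epsilon\qquad(i\le2,\ i+j\ge2).
\end{gather*}
The constants $C$ and $C_j$ here are absolute. So we can fix $\eta$ small and $R_0$ large such that, for large $L$,
\begin{equation}\label{3.nondeg}
\kappa^{-2}v_x^2+\kappa^{-4}v_{xx}^2\ge\tfrac12|e^\Phi|^2.
\end{equation}
Further, $r=\Imm(\Xi e^\Phi)$ with $\Xi=\Phi_t+e^{-\Phi}\partial_x^4e^\Phi$. Since $\epsilon\le C\kappa^{-3}$, the bounds above give
\begin{equation}\label{3.res}
|\Xi|+|\Dt\Xi|+\sum_{j=1}^4|\partial_x^j\Xi|\le C\kappa.
\end{equation}

\smallskip
\emph{Step 3. The region $\varrho\le R_0$.} Here $v$ does not depend on $L$ or $n$:
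$$
v=e^{-t}\big((1-t)\sin x-x\cos x\big),\qquad v_x=e^{-t}(x\sin x-t\cos x).
$$
If $v_x=v_{xx}=0$, then $t=x\tan x$ and $x+\sin x\cos x=0$. So the origin is the only degenerate critical point of $v$ in $x$. Near the origin we replace $v$ by the polynomial
$$
v_*=\frac{x^3}3-tx+\frac{x^5}{120},
$$
which solves $\Dt v_*+\partial_x^4v_*=0$. More precisely, we pass to $v+\chi(t/\delta^2,x/\delta)(v_*-v)$, where $\chi\in C_0^\infty(\R^2)$ equals one near the origin. After the substitution $t=\delta^2s$, $x=\delta y$ and division by $\delta^3$, both $v$ and $v_*$ tend to $y^3/3-sy$ in $C^\infty_{loc}$ as $\delta\to0$. Hence, for a small fixed $\delta$, no degenerate critical point is created where $\chi$ is not locally equal to one. We keep the notation $v$ and $r$ for the modified functions. Now $r=0$ near the origin, and $v_x^2+v_{xx}^2\ge c$ on the part of the support of $r$ that lies in this region.

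\smallskip
\emph{Step 4. Correction of the residual.} With a large constant $M$, put
$$
\tilde v=v+w\,v_x^4,\qquad w=-\frac r{24N^2},\qquad N=v_{xx}^2+M\kappa^2v_x^2,
$$
where $w=0$ outside the support of $r$. Fix a point of this support. If $\varrho\ge R_0$ at this point, rescale $x$ by $\kappa$, $t$ by $\kappa^4$ and $v$ by $|e^\Phi|$, with the factors frozen at the point. By \eqref{3.nondeg}, \eqref{3.res} and Step 3, in the new units
\begin{itemize}
\item the derivatives of $v$ occurring below are bounded, and $v_x^2+v_{xx}^2\ge c$;
\item $r$, $\Dt r$ and $\partial_x^jr$, $j\le4$, are $O(\kappa^{-3})$.
\end{itemize}
We have
$$
\tilde v_x=v_x\big(1+w_xv_x^3+4wv_x^2v_{xx}\big).
$$
Since $N\ge c$, $v_x^2\le N/M$ and $|N_x|\le CM^{1/2}N$, the bracket equals $1+O(1/M)$. Fix $M$ so that it lies in $[\frac12,2]$.

By the Leibniz rule, every term of $(\Dt+\partial_x^4)(wv_x^4)$ contains the factor $v_x$, except for $24wv_{xx}^4=-rv_{xx}^4/N^2$. Also $1-v_{xx}^4/N^2$ contains the factor $v_x^2$. Hence $\Dt\tilde v+\partial_x^4\tilde v=a\tilde v_x$ with a smooth function $a$, which is $O(\kappa^{-3})$ in the new units. In the original units $|a|\le B$. Thus $\tilde v$ is the required solution.
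\end{proof}

It remains to realize \eqref{3.lin} as the equation of variations on an attractor.

\begin{proof}[Proof of part 2 of Theorem \ref{Th0.main}]
Apply Theorem \ref{Th3.lin} to all admissible $n$ in increasing order, shifting in time and multiplying by constants. We obtain a solution $v$ of \eqref{3.lin} whose coefficient $a$ has compact support in some interval $-T<t<0$. For $t\le-T$ it is a multiple of $e^{-q_{n_0}^4t}\sin q_{n_0}x$ with $q_{n_0}\le2$. For $t\ge0$ it is a non-zero multiple of $e^{-q_{n_*}^4t}\sin q_{n_*}x$, where
$$
n_*\ge cL(\log L)^{1/3}.
$$

Fix a smooth function $g$ with bounded derivative such that $g(u)=17u$ on $[-1,2]$, $g>0$ on $(0,3)$, $g(3)=0$ and $g(u)+u$ is bounded. Let $\bar u(t)$ solve $\bar u'=g(\bar u)$ with $\bar u=e^{17t}$ for $t\le0$. It connects the equilibria $0$ and $3$. Define $\tilde a(x,e^{17t})=a(t,x)$, and $\tilde a(x,u)=0$ for $u\le0$. Put
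$$
f(x,u,p)=g(u)+\tilde a(x,u)\chi(p).
$$
Here $\chi$ is smooth, $\chi(0)=0$, $\chi'(0)=1$, $|\chi'|\le1$, and $\sup|\chi|$ is so small that $|\tilde a'_u\chi|\le1$. Then \eqref{0.f} holds with $\alpha=1$ and with absolute constants $K_0,K_1$. Equation \eqref{0.eq} with $b=0$ is dissipative and has a global attractor $\Cal A$.

The spatially constant function $\bar u$ is a solution, and $V=\bar u'(t)v$ solves the equation of variations along it. For $t\le-T$ and small $\delta$, the function $u^\delta=\bar u+\delta V$ takes values where $f=17u$, so it is an exact solution. It tends to zero as $t\to-\infty$, because $q_{n_0}^4<17$. Its continuation to all times is therefore a bounded complete trajectory. Thus
$$
u^\delta(t)\in\Cal A,\qquad\partial_\delta u^\delta(t)\big|_{\delta=0}=V(t),\qquad t\in\R.
$$
For $t\ge0$, $V(t)$ is a non-zero multiple of $\sin q_{n_*}x$. If $n<n_*$, then $P_n(u^\delta(0)-\bar u(0))=o(\delta)$, while $\|u^\delta(0)-\bar u(0)\|\asymp|\delta|$. So $P_n$ is not a Lipschitz Man\'e projector.

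If $\Cal M$ is an IM, then $V(t)$ is tangent to it. Letting $t\to\infty$, we see that $\sin q_{n_*}x$ is tangent to $\Cal M$ at the equilibrium $u=3$. The linearization there is $-\partial_x^4+g'(3)$, and it commutes with the projector onto $F$. By \eqref{0.dom}, the $F$-component of every Fourier mode of index at most $n_*$ must vanish. Hence $\dim\Cal M\ge2n_*+1$.

Finally, stretching $x$ by an absolute factor $\lambda$ and $t$ by $\lambda^4$ replaces $(L,K_0,K_1)$ by $(\lambda L,\lambda^{-4}K_0,\lambda^{-3}K_1)$. This achieves $K_0,K_1\le1$.
\end{proof}

\section{The complex Ginzburg--Landau equation}\label{s4}

For equation \eqref{0.cgl}, the waves $e^{ikx}$ and $e^{-ikx}$ are independent and may decay at different rates. We show that this difference must fit into a spectral gap of the Laplacian. The proof uses only explicit solutions, so no assumption on global solvability is needed.

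\begin{proof}[Proof of Theorem \ref{Th0.cgl}]
Wave vectors belong to $\frac{2\pi}L\mathbb Z^d$. For $|q|<1$ put $r^2=1-|q|^2$. The equation has the bounded complete trajectories
\begin{equation}\label{4.wave}
\Psi=\rho(t)e^{i\vartheta(t)+iq\cdot x},\qquad\rho'=\rho(r^2-\rho^2),\quad\vartheta'=\beta-\omega|q|^2-\gamma\rho^2,
\end{equation}
with $\rho(-\infty)=0$ and $\rho(+\infty)=r$. Let $\Cal M$ be an IM. It contains all these trajectories, so $T_0\Cal M$ contains all modes $e^{ik\cdot x}$ with $|k|<1$. By \eqref{0.dom}, $T_0\Cal M$ is the complex span of the modes with $|k|\le K$, for some lattice radius $K$. Let $K'$ be the next lattice radius. Then $K'\ge1$, $K\ge K'-\frac18$ and
\begin{equation}\label{4.dim}
\dim\Cal M\ge c(KL)^d.
\end{equation}

\emph{Step 1. Splitting along a plane wave.} Fix $q=(q_1,0,\dots,0)$ with $\frac18\le q_1\le\frac14$. Write the variation along \eqref{4.wave} as $e^{i\vartheta+iq\cdot x}w$. Then
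\begin{equation}\label{4.var}
\Dt w=(1+i\omega)(\Delta+2iq\cdot\nabla)w+(r^2-\rho^2)w-(1+i\gamma)\rho^2(w+\bar w).
\end{equation}
This equation commutes with translations and preserves the spaces $H_\xi$ spanned by $e^{\pm i\xi\cdot x}$.

Along a complete trajectory, a splitting $E\oplus F$ of given rank satisfying \eqref{0.dom} is unique. Indeed, if $F\ne F'$, then solutions in $F\setminus F'$ and in $F'\setminus F$ would dominate each other as $t\to+\infty$. The same argument as $t\to-\infty$ applies to $E$. Consequently $E$ and $F$ are invariant under translations, and hence under the orthoprojectors onto $H_\xi$. So $\dim(E\cap H_\xi)$ does not depend on $t$, and it can be read off from $T_0\Cal M$ by letting $t\to-\infty$. We conclude that
\begin{equation}\label{4.sect}
H_\xi\subset E\ \text{ if }\ |q\pm\xi|\le K,\qquad H_\xi\subset F\ \text{ if }\ |q\pm\xi|>K,
\end{equation}
where the inequalities are required for both signs.

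\emph{Step 2. Lyapunov exponents.} On $H_\xi$, $\xi\ne0$, equation \eqref{4.var} is a linear system in $\mathbb C^2$ for $(w_\xi,\bar w_{-\xi})$. As $t\to+\infty$, its matrix tends to a matrix with the eigenvalues
$$
-|\xi|^2-r^2-2i\omega q\cdot\xi\pm\sqrt{(p_1+ip_2)^2+p_3},
$$
where $p_1=2q\cdot\xi$, $p_2=\omega|\xi|^2+\gamma r^2$ and $p_3=(1+\gamma^2)r^4$. So the Lyapunov exponents are $-|\xi|^2-r^2\pm X(\xi)$, where $X\ge0$ is the real part of the square root. If $p_1>0$, then $X>0$, and eliminating the imaginary part of the root gives
$$
X^2-p_1^2=\frac{p_3X^2}{X^2+p_2^2}.
$$
In particular, if $|\xi|\ge\frac12$ and $q\cdot\xi\ge c|\xi|$, then $X\asymp|\xi|$ and
\begin{equation}\label{4.shift}
D(\xi):=X(\xi)-2q\cdot\xi\ge\frac{p_3X}{2(X^2+p_2^2)}\ge c|\xi|^{-3}.
\end{equation}

\emph{Step 3. Comparison with the gap.} Choose lattice vectors $k,k'$ of lengths $K,K'$ whose first coordinates are positive and largest in modulus. Put $\xi=k-q$ and $\xi'=k'+q$. Since $k_1\ge K/\sqrt3\ge\frac12$, both vectors satisfy the assumptions of \eqref{4.shift}. Moreover,
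$$
|q-\xi|<|q+\xi|=K,\qquad|q+\xi'|>|q-\xi'|=K'.
$$
By \eqref{4.sect} and \eqref{0.dom}, the smaller exponent on $H_\xi$ is not less than the larger exponent on $H_{\xi'}$. Written out, this means that
\begin{equation}\label{4.gap}
K'^2-K^2\ge D(\xi)+D(\xi')\ge cK^{-3}.
\end{equation}
The left-hand side is $(2\pi/L)^2$ times the gap that follows $m=(KL/2\pi)^2$ in the sequence of sums of $d$ squares. This gap is at most $Cm^{1/2}$ for $d=1$ and at most $Cm^{1/4}$ for $d=2$ \cite{BC}. For $d=3$ it is at most $3$, by the three-square theorem. Hence $K\ge cL^{1/4}$, $K\ge cL^{3/7}$ and $K\ge cL^{2/3}$ respectively. Inserting this into \eqref{4.dim} finishes the proof.
\end{proof}

\begin{remark}
If $\omega=0$, take $q=0$, $\xi=k$ and $\xi'=k'$ in the same argument. Then $X\equiv1$, and \eqref{4.gap} becomes $K'^2-K^2\ge2$. For $d=1$ this gives $\dim\Cal M\ge cL^2$, the order provided by the spectral gap condition. For $d=3$ and $L\ge16\pi$ it cannot hold, so there is no IM at all. Thus the assumption $\omega\ne0$ in \cite{KSZ} is needed even for the classical cubic nonlinearity.
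\end{remark}

\end{document}
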